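# The Gaussian Multi-Access Channel at Finite Blocklength, to Within a Constant Number of Bits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-user Gaussian multiple access channel (MAC) with blocklength $n$, fixed average error probability $\epsilon$, and maximal power constraints. Near every boundary point of the capacity region, we determine the largest code sizes to within a constant number of bits. On the sum-rate face, the best previous converses do so to within $o(\sqrt n)$ bits. At the corners, independent power-shell codebooks are optimal up to a constant, with third-order term $\frac12\log n$. Between the corners, for $\epsilon<1/2$, there is a further term of order $\sqrt{\log n}$, and we find its coefficient. As a consequence, the sum-rate outer bound conjectured by MolavianJazi and Laneman holds, with its conjectured remainder, for $\epsilon\le1/2$.

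The converse has two main ingredients. The first splits an arbitrary codebook into subgaussian components, at a rate cost that is repaid by the capacity the components waste. The second is a central limit theorem (CLT), with error $O(n^{-1/2})$, for the inner product of two such components.

## I. Introduction

Systems that send short packets to a common receiver need coding limits that are accurate at the level of bits. For one transmitter of power $P$ in unit Gaussian noise, the largest code size satisfies [2]–[4]

$$\log M^*=nC(P)-\sqrt{nV(P)}\,Q^{-1}(\epsilon)+\tfrac12\log n+O(1),\tag{1}$$

where $C(P)=\frac12\log(1+P)$ and $V(P)=\frac{P(P+2)}{2(1+P)^2}$. All logarithms are natural.

For two transmitters, MolavianJazi and Laneman [1] obtained an achievable second-order region from codewords drawn on the two power shells; see also [5]. They conjectured that (1), with $P=P_1+P_2$ and remainder $O(\log n)$, bounds $\log M_1M_2$ from above. Yavas, Kostina and Effros [6] added $\frac12\log n$ to the achievable region. Tan recently determined the exact second-order region, at the corners [11] and between them [12]. For $\epsilon<1/2$, he showed that the users should mix different power splits between the corners. These second-order results leave $o(\sqrt n)$ bits undetermined.

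In this paper we reduce the undetermined part to $O(1)$. For example, for $\epsilon<1/2$ the largest possible sum is

$$\max\log M_1M_2=nC(P)-\sqrt{nV(P)}\,Q^{-1}(\epsilon)+\tfrac12\log n-\frac{2\sqrt{P_1P_2}}{P(1+P)}\,Q^{-1}(\epsilon)\sqrt{\log n}+O(1).\tag{2}$$

The $\sqrt{\log n}$ term is therefore the exact price of encoding at two sites instead of one. It comes from a conflict between two outage events. Overlap of the users' signals increases the sum-rate dispersion, but some overlap is needed to make the individual outages rare. The best choice gives those outages probability about $n^{-1/2}$.

The difficulty lies in the converse. Outage depends on the inner product of the two transmitted codewords, whose distribution is chosen by the code designer. An error $\delta$ in that distribution moves the bound by about $\delta\sqrt n$ bits. We therefore need a normal approximation of Berry–Esseen accuracy that applies to arbitrary codebooks.

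Section II reviews existing converse methods. Section III states the results and proves the converse, and Section IV proves achievability. Section V concludes, and the Appendices prove the supporting propositions.

## II. Background on Tight Converse Methods

### A. Reference Output Distributions

The converses of [2], [3], [13] bound the error probability by the probability that a log-likelihood ratio, taken against a chosen output distribution, falls below the code size. For codewords on the power shells and reference $\mathcal N(0,(1+P)I)$, this ratio is

$$nC(P)+\frac{P(n-|Z|^2)+2\langle X_1+X_2,Z\rangle+2\langle X_1,X_2\rangle}{2(1+P)},$$

where $Z$ is the noise. With one user the last term is absent, and the law of the ratio does not depend on the code.

### B. Wringing and Second-Order Converses

The wringing method [7], [8] discards unreliable message pairs and then restores approximate independence. For the Gaussian MAC it gives a gap to capacity of $O(\sqrt{n\log n})$ bits [9], improved to $O(\sqrt n)$ by Kosut [10]. The exact second-order coefficients are due to Tan [11], [12]. We do not use these results, and we decompose the two codebooks separately, so that the inputs remain independent.

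### C. Normal Approximation of Inner Products

Inner products are known to be nearly normal when one vector is uniform on a sphere and the other has a thin shell [14], or when both are log-concave [15]. A codebook is neither spherical nor log-concave. Matching a few moments is also insufficient: the coordinates of a Kerdock code are five-wise independent, yet its inner products take only five values. We will use exponential moments instead.

## III. Gaussian MAC

### A. System Model and Main Results

The channel is $Y=X_1+X_2+Z$ in $\mathbb R^n$, with $Z\sim\mathcal N(0,I)$. User $i$ has a uniform message $W_i$ taking $M_i$ values, and every codeword satisfies $|X_i|^2\le nP_i$, where $P_i>0$. The messages are independent. A *code* must recover both with average error probability at most $\epsilon\in(0,1)$. Put

$$P=P_3=P_1+P_2,\qquad\tau=Q^{-1}(\epsilon),\qquad m_i=\log M_i,\qquad m_3=m_1+m_2,$$

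$$t_k=\frac{nC(P_k)+\frac12\log n-m_k}{\sqrt n},\qquad k=1,2,3.$$

We write $\|\cdot\|$ for the Hilbert–Schmidt norm of a matrix or tensor, and $\Phi=1-Q$. The letters $B$ and $c$ denote positive constants that may change from line to line. They never depend on $n$ or on the code, and $n$ is assumed large.

A *profile* $\rho$ is the law of a random variable $p\in[0,P]$ with mean $P_1$. It describes a time-varying power split $(p,q)$, with $q=P-p$. Let $C_1(\rho)=\mathbb EC(p)$ and $C_2(\rho)=\mathbb EC(q)$. Averaging the dispersion matrix of [1] gives

$$V_{11}(\rho)=\mathbb EV(p),\qquad V_{13}(\rho)=\mathbb E\frac{p(2+P)}{2(1+p)(1+P)},\qquad V_{33}(\rho)=V(P)+\frac{\mathbb E[pq]}{(1+P)^2}.$$

The entries $V_{22},V_{23}$ are defined with $q$ in place of $p$. Let $\mathbf V^{j}(\rho)$ be the $2\times2$ matrix with indices $j,3$, and let $\rho_0$ be the point mass at $P_1$.

**Theorem 1 (Corner points).** Fix $j\in\{1,2\}$ and $K>0$, and let $(N_j,N_3)\sim\mathcal N(0,\mathbf V^j(\rho_0))$. There is a constant $B$ such that, whenever $|t_j|,|t_3|\le K$:

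- a code exists if $\Pr[N_j\le t_j,\,N_3\le t_3]\ge1-\epsilon+B/\sqrt n$;
- no code exists if $\Pr[N_j\le t_j,\,N_3\le t_3]\le1-\epsilon-B/\sqrt n$.

The two conditions differ by $O(1)$ in $m_j$ and $m_3$.

Now fix a point between the corners: $R_1+R_2=C(P)$ and $R_i<C(P_i)$. Label the users so that $R_1\ge R_T:=P_1C(P)/P$, the time-division rate. Define

$$g(p)=\frac{C(P)-C(p)}{P-p},$$

and let $p_0\in[0,P_1)$ be the unique solution of $P_2\,g(p_0)=R_2$. Let $\rho^*$ have mass $P_2/(P-p_0)$ at $p_0$ and its remaining mass at $P$. We distinguish three cases:

- **(a)** $\epsilon<1/2$ and $R_1>R_T$. Put $V'=1/\big((1+P)^2|g'(p_0)|\big)$.
- **(b)** $\epsilon<1/2$ and $R_1=R_T$, so that $p_0=0$. Put $V'=4/(1+P)$.
- **(c)** $\epsilon\ge1/2$. Put $V^*=V_{33}(\rho_0)$ and $\kappa=0$.

In cases (a) and (b), put

$$V^*=V(P)+\frac{P_2p_0}{(1+P)^2},\qquad\sigma^2=V_{11}(\rho^*)-\frac{V_{13}(\rho^*)^2}{V^*},\qquad\kappa=\frac{\tau\sigma V'}{2\sqrt{V^*}}.$$

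**Theorem 2 (Sum-rate face).** Let

$$\mathcal M_n=nC(P)-\tau\sqrt{nV^*}+\tfrac12\log n-\kappa\sqrt{\log n}.$$

For every $K>0$ there is a constant $B$ such that, whenever $|m_1-nR_1|\le K\sqrt n$:

- a code exists if $m_3\le\mathcal M_n-B$;
- no code exists if $m_3\ge\mathcal M_n+B$.

In cases (b) and (c), the second assertion holds without any restriction on $m_1$.

In case (b) we have $V^*=V(P)$ and $\sigma^2=P_1P_2V(P)/P^2$, which gives (2). The sum-rate conjecture of [1] follows for $\epsilon\le1/2$. For $\epsilon>1/2$ power shells already violate it, and case (c) gives the correct bound.

The existence assertions of Theorem 1 and of case (c) follow from [6, Thm. 2]. That theorem achieves the region of [1] shifted by $\frac12\log n+O(1)$ in each constraint. Together with the single-user converse (1), it also settles the two individual-rate faces to within $O(1)$. The first two terms in our theorems recover [11], [12].

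### B. Key Elements of the Proof

*1) Decomposition into regular components.* Call a finitely supported vector $\xi\in\mathbb R^n$, with mean zero and covariance $\Sigma$, *$L$-regular* if $|\xi|^2\le Ln$ and

$$\mathbb Ee^{\langle\lambda,\xi\rangle}\le e^{L|\lambda|^2/2},\qquad\mathbb Ee^{\xi^TA\xi-\operatorname{tr}A\Sigma}\le e^{L\|A\|^2}\tag{3}$$

for all $\lambda$ and all symmetric $A$ with $\|A\|_{\rm op}\le1/L$. These conditions imply $\Sigma\preceq LI$, and $\operatorname{Var}(\xi^TA\xi)\le2L\|A\|^2$ for every matrix $A$. Set $s=32(1+P)$.

**Proposition 1.** Let $W$ be uniform on $M$ messages, with codeword $X$ satisfying $|X|^2\le nP$. There is a finitely valued random label $a$, jointly distributed with $W$, with the following properties. Write

$$\mu=\mathbb E[X|a],\qquad\xi=X-\mu,\qquad\Sigma=\operatorname{Cov}(X|a),\qquad\gamma=\log\big(M\,P_{W|a}(W|a)\big).$$

(i) Given $a$, we have $\Sigma\preceq sI$, and $\xi$ is $L$-regular with $L$ depending only on $P$.

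(ii) For every fixed $\Sigma_0$ with $0\preceq\Sigma_0\preceq PI$, we can write $\gamma=\gamma'+\gamma''$ with

$$\mathbb Ee^{\gamma''}\le1,\qquad\mathbb E[\gamma'|a]\le d/16,\qquad\operatorname{Var}(\gamma'|a)\le Bd,$$

where $d=\dfrac{|\mu|^2}{2(1+P)}+\dfrac{\|\Sigma-\Sigma_0\|^2}{4(1+2s)^2}$.

The proof is in Appendix A. Here $\gamma$ is the rate lost by revealing the label. It is essential that one decomposition satisfies (ii) for all $\Sigma_0$, because we will choose $\Sigma_0$ according to the other user's label.

*2) CLT for inner products.* The following is proved in Appendix B.

**Proposition 2.** Let $\xi_1,\xi_2$ be independent and $L$-regular. Put $S=\langle\xi_1,\xi_2\rangle/\sqrt n$ and $v=\frac1n\operatorname{tr}\Sigma_1\Sigma_2$. Then, with $B=B(L)$,

$$\mathbb E\Big|\mathbb E[e^{itS}|\xi_2]-e^{-vt^2/2}\Big|\le\frac{B(t^2+t^6)}{\sqrt n},\qquad|t|\le\log n.$$

Consequently, for fixed $\eta>0$ and an independent standard normal $N$,

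$$\mathbb E\sup_x\Big|\Pr[S+\eta N\le x\,|\,\xi_2]-\Phi\big(x/\sqrt{v+\eta^2}\big)\Big|\le\frac{B(L,\eta)}{\sqrt n}.\tag{4}$$

*3) Normal approximation of the noise terms.* Let $F=(F_1,F_2)$, where $F_k=\langle b_k,Z\rangle+\frac12(Z^TH_kZ-\operatorname{tr}H_k)$ and $H_k$ is symmetric. Put $\Theta_{kl}=\frac1n\langle b_k+H_kZ,\,b_l+\frac12H_lZ\rangle$. By [20, Thm. 1.2], for every positive definite $\Gamma$ and every convex set $\mathcal D$,

$$\big|\Pr[F/\sqrt n\in\mathcal D]-\Pr[\mathcal N(0,\Gamma)\in\mathcal D]\big|\le B\big(1+\|\Gamma^{-1}\|_{\rm op}^{3/2}\big)\sqrt{\mathbb E\|\Theta-\Gamma\|^2}.$$

We have $\mathbb E\Theta=\operatorname{Cov}(F)/n$. If $|b_k|^2\le Bn$ and $\|H_k\|_{\rm op}\le1$, the entries of $\Theta$ have variance $O(1/n)$. If also $\Gamma\succeq cI$, the error is therefore at most

$$B\big(n^{-1/2}+\|\operatorname{Cov}(F)/n-\Gamma\|\big).\tag{5}$$

*4) Optimization of the profile.* Define the rate margin of a profile by

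$$\delta(\rho)=C_1(\rho)-R_1\ \text{ in case (a)},\qquad\delta(\rho)=\tfrac12\big(C_1(\rho)+C_2(\rho)-C(P)\big)\ \text{ in case (b)}.$$

**Proposition 3.** In cases (a) and (b):

(i) $V_{33}(\rho)\ge V^*+V'\delta(\rho)$ for every profile.

(ii) If $V_{33}(\rho)\le V^*+\eta$ and $\delta(\rho)\ge-\eta$ for a small $\eta>0$, then $\mathbf V^j(\rho)=\mathbf V^j(\rho^*)+O(\sqrt\eta)$ for $j=1,2$.

(iii) For small $\delta>0$ there is a two-point profile, with atoms and weights within $O(\delta)$ of those of $\rho^*$, such that $V_{33}(\rho)=V^*+V'\delta+O(\delta^2)$ and $C_j(\rho)\ge R_j+\delta-O(\delta^2)$ for $j=1,2$.

The proof is in Appendix C.

### C. Non-Asymptotic Converse

By appending one symbol that the decoder ignores, we may assume $|X_i|^2=nP_i$ for all codewords. This changes our bounds by $O(1)$ bits.

Apply Proposition 1 independently to the two users. This gives labels $a=(a_1,a_2)$ and quantities $\mu_i,\xi_i,\Sigma_i,\gamma_i$. The messages remain independent given $a$. Put

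$$\xi_3=\xi_1+\xi_2,\qquad\Sigma_3=\Sigma_1+\Sigma_2,\qquad\gamma_3=\gamma_1+\gamma_2,\qquad\Lambda_k=(I+\Sigma_k)^{-1}.$$

Let $\imath_k$ be the log-likelihood ratio of the channel against $Q_k$, where

$$Q_1=\mathcal N(\mu_1+X_2,I+\Sigma_1),\quad Q_2=\mathcal N(X_1+\mu_2,I+\Sigma_2),\quad Q_3=\mathcal N(\mu_1+\mu_2,I+\Sigma_3).$$

Let $\pi_a$ be the probability of correct decoding given $a$, so that $\mathbb E\pi_a\ge1-\epsilon$.

**Proposition 4.** For every $a$,

$$\pi_a\le\Pr\big[\imath_k+\gamma_k>m_k-\tfrac12\log n\text{ for }k=1,2,3\,\big|\,a\big]+3/\sqrt n.$$

*Proof.* Given $a$, a message pair has probability $e^{\gamma_3-m_3}$. Where the inequality for $k=3$ fails, this probability times the channel density is at most $Q_3(y)/\sqrt n$. The decoding regions are disjoint, so correct decoding together with this failure has probability at most $1/\sqrt n$. For $k=1,2$, argue in the same way after conditioning on the other user's message. ∎

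### D. Third-Order Converse

*1) Repaying the cost of the labels.* Direct calculation gives

$$\imath_k=nC(P_k)-D_k+A_k+F_k,\tag{6}$$

where

$$\begin{aligned}D_k&=nC(P_k)-\tfrac12\log\det(I+\Sigma_k),\\A_k&=\tfrac12\big(\xi_k^T\Lambda_k\xi_k-\operatorname{tr}\Lambda_k\Sigma_k\big),\\F_k&=\xi_k^T\Lambda_kZ-\tfrac12\big(Z^T(I-\Lambda_k)Z-\operatorname{tr}(I-\Lambda_k)\big).\end{aligned}$$

The deficit $D_k$ measures wasted capacity. We have $nP_i-\operatorname{tr}\Sigma_i=|\mu_i|^2$ for $i=1,2$, and $C''\le-1/(2(1+2s)^2)$ on $[0,2s]$. Hence

$$D_k\ge\frac{nP_k-\operatorname{tr}\Sigma_k}{2(1+P)}+\frac{\|\Sigma_k-P_kI\|^2}{4(1+2s)^2}.\tag{7}$$

Write $\Lambda_k=(1+P_k)^{-1}I+\Delta_k$, so that $\|\Delta_k\|\le\|\Sigma_k-P_kI\|$. Since the codewords lie on shells, $|\xi_i|^2-\operatorname{tr}\Sigma_i=-2\langle\xi_i,\mu_i\rangle$ for $i=1,2$. Regularity and (7) then give, for $j=1,2$,

$$\operatorname{Var}(A_j|a)\le BD_j,\qquad\operatorname{Var}\Big(A_3-\frac{\sqrt n\,S}{1+P}\,\Big|\,a\Big)\le BD_3.\tag{8}$$

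Both variables in (8) are centered.

We apply Proposition 1(ii) to user 1 twice. The choice $\Sigma_0=P_1I$ gives $d\le D_1$. Next choose $\Sigma_0=(PI-\Sigma_2)^+$, which is allowed because $a_2$ is independent of $(W_1,a_1)$. Projection onto the positive semidefinite cone is a contraction, so $\|\Sigma_1-\Sigma_0\|\le\|\Sigma_3-PI\|$ and $d\le D_3$. Treat user 2 symmetrically.

A centered variable $T$ satisfies $\mathbb E(T-x)^+\le\operatorname{Var}(T)/(4x)$ for $x>0$. Apply this to the centered part of $\gamma'$ with $x=D_k/16$, and to the variables in (8) with $x=D_k/8$. Also $\mathbb E(\gamma'')^+\le1$. We obtain a function $U\ge0$ of the labels and messages, with $\mathbb EU\le B$, such that for $j=1,2$,

$$\gamma_j\le\frac{D_3}8+U,\qquad A_j+\gamma_j\le\frac{D_j}2+U,\qquad A_3+\gamma_3\le\frac{\sqrt n\,S}{1+P}+\frac{D_3}2+U.\tag{9}$$

Below, $r$ denotes a nonnegative function of $a$ with $\mathbb Er\le B$, which may change from line to line.

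*2) Evaluation of the outage probability.* Given $a$, the variables $F_k/\sqrt n$ and $S$ are centered and have bounded variance. Suppose $t_k$ is bounded above, and fix $\eta>0$. Proposition 4, (9), and the inequalities of Chebyshev and Markov give a constant $K_0$ such that

$$D_k>K_0\sqrt n\quad\Longrightarrow\quad\pi_a\le\eta+r/\sqrt n.\tag{10}$$

Now suppose $D_3\le K_0\sqrt n$, and fix $j\in\{1,2\}$. Let $\Gamma$ be the covariance of $(F_j,F_3)/\sqrt n$ given $a$. Its entries are

$$\Gamma_{kl}=\tfrac1n\mathbb E\big[\xi_k^T\Lambda_k\Lambda_l\xi_l\,\big|\,a\big]+\tfrac1{2n}\operatorname{tr}(I-\Lambda_k)(I-\Lambda_l).$$

This matrix is uniformly nondegenerate. Indeed, for $j=1$ its quadratic form at $(x,y)$ is at least

$$\tfrac1n\mathbb E|(x\Lambda_1+y\Lambda_3)\xi_1|^2+\tfrac{y^2}n\mathbb E|\Lambda_3\xi_2|^2\ge c(x^2+y^2),\tag{11}$$

because $\operatorname{tr}\Sigma_i\ge nP_i/2$ by (7). The case $j=2$ is the same.

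Let $\mathbf V^a$ be $\Gamma$ with $v/(1+P)^2$ added to its $(3,3)$ entry. Let $(N_j,N_3)\sim\mathcal N(0,\mathbf V^a)$ be independent of the messages, and put $b=t_3-D_3/(2\sqrt n)$. We claim that

$$\pi_a\le\Pr\Big[N_j\le t_j-\frac{D_j-A_j-\gamma_j}{\sqrt n},\ N_3\le b\,\Big|\,a\Big]+\frac r{\sqrt n}.\tag{12}$$

To prove this, insert the last inequality of (9) into Proposition 4 and make three replacements.

1. Condition on both messages. By regularity, the conditional covariance of $(F_j,F_3)/\sqrt n$ is within $O(n^{-1/2})$ of $\Gamma$ in mean. By (5), we may replace this vector by $\mathcal N(0,\Gamma)$.
2. Remove $U$ from the threshold. Since $U$ does not involve the noise, this costs at most $BU/\sqrt n$.
3. By (11), the last Gaussian coordinate contains an independent normal summand of fixed positive variance. Condition on $W_j$, which fixes $A_j+\gamma_j$. By (4), we may replace $S$ by an independent $\mathcal N(0,v)$ variable.

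Each replacement costs at most $r/\sqrt n$, which proves (12).

The entries of $\mathbf V^a$ are normalized traces of products of uniformly bounded matrices. They are therefore Lipschitz in $(\Sigma_1,\Sigma_2)$ for the norm $\|\cdot\|/\sqrt n$. When $\Sigma_1+\Sigma_2=PI$ and $\operatorname{tr}\Sigma_1=nP_1$, they equal the entries of $\mathbf V^j(\rho)$, where $\rho$ is the spectral distribution of $\Sigma_1$.

*3) Completion at the corners.* Let $G$ be the probability in Theorem 1. It is bounded below because $|t_j|,|t_3|\le K$. By (10) we have $\pi_a\le G+r/\sqrt n$ unless $D_j,D_3\le K_0\sqrt n$.

For the remaining labels, put $D=D_j+D_3$. By (7), $\|\mathbf V^a-\mathbf V^j(\rho_0)\|\le B\sqrt{D/n}$. By (9), up to an error $r/\sqrt n$, the thresholds in (12) may be replaced by $t_j-D_j/(2\sqrt n)$ and $b$. These lie in a compact set. On that set the bivariate normal distribution function is Lipschitz in the covariance, and both of its partial derivatives are at least $c$. Thus

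$$\pi_a\le G+\frac{B\sqrt D-cD+r}{\sqrt n}\le G+\frac{B'+r}{\sqrt n}.$$

Averaging over $a$ proves the converse in Theorem 1.

*4) Completion on the sum-rate face.* By discarding the worst messages, it suffices to rule out $m_3=\mathcal M_n+T$ for $T$ in an interval $[T_1,T_1+1]$, where $T_1$ is a large constant. In case (a) we discard messages of user 2 only. Then

$$t_3=\tau\sqrt{V^*}+\big(\kappa\sqrt{\log n}-T\big)/\sqrt n.$$

We show that every label satisfies

$$\pi_a\le1-\epsilon+\frac{r+B-cT}{\sqrt n},\tag{13}$$

with $B$, $c$ and the bound on $\mathbb Er$ independent of $T$. Averaging then contradicts $\mathbb E\pi_a\ge1-\epsilon$. By (10), we may assume $D_3\le K_0\sqrt n$.

We first attach a profile to the label. Clip the eigenvalues of $\Sigma_1$ at $P$. Since $PI-\Sigma_2\preceq PI$, this moves $\Sigma_1$ by at most $\|\Sigma_3-PI\|$. By (7), the trace of the result is below $nP_1$ by at most $B\sqrt{nD_3}$. Restore the trace by mixing with $PI$, and call the resulting matrix $\bar\Sigma$. Then

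$$\|\Sigma_1-\bar\Sigma\|+\|\Sigma_2-(PI-\bar\Sigma)\|\le B\sqrt{D_3}.$$

The spectral distribution $\rho$ of $\bar\Sigma$ is a profile, and

$$\|\mathbf V^a-\mathbf V^j(\rho)\|\le B\sqrt{D_3/n},\qquad\big|nC(P_j)-D_j-nC_j(\rho)\big|\le B\sqrt{nD_3}.\tag{14}$$

Write $\pi_3=\Phi(b/\sqrt{V^a_{33}})$. By (12), $\pi_a\le\pi_3+r/\sqrt n$.

In case (c), $\tau\le0$ and $\mathbb E[pq]\le P_1P_2$. So (14) gives

$$\tau\sqrt{V_{33}^a}-b\ge\frac{T+D_3/2-B\sqrt{D_3}}{\sqrt n}\ge\frac{T-B'}{\sqrt n},$$

and (13) follows.

In case (a), take $j=1$. In case (b), take the index $j$ with the smaller value of $nC_j(\rho)-m_j$. In both cases $nC_j(\rho)-m_j\le n\delta(\rho)+B\sqrt n$. Hence (14) gives

$$t_j-\frac{D_j}{\sqrt n}\le y:=\sqrt n\,\delta(\rho)+B\big(1+\sqrt{D_3}\big).\tag{15}$$

Let $y_1\le y$ with $|y_1|\le\sigma\sqrt{\log n}$. Proposition 3(i) and (14) give

$$V^a_{33}\ge V^*+\big(V'y_1-B(1+\sqrt{D_3})\big)/\sqrt n.$$

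The increment on the right is $O(n^{-1/4})$. Expanding the square root, and using $D_3/2$ to absorb $B\sqrt{D_3}$, we obtain

$$\tau\sqrt{V^a_{33}}-b\ge\frac{T-B-\kappa\big(\sqrt{\log n}-y_1/\sigma\big)}{\sqrt n}.\tag{16}$$

Put $y_0=\sigma\sqrt{\log n}-T_0$, with a constant $T_0$ chosen below. There are three ranges of $y$.

*Large margin: $y\ge y_0$.* Taking $y_1=y_0$ in (16) proves (13).

*Negative margin: $y\le-K_1$.* The variable $A_j/\sqrt n$ has bounded variance, and $\gamma_j\le K_0\sqrt n/8+U$. For a large constant $K_1$, (12) and Chebyshev's inequality give $\pi_a\le(1-\epsilon)/2+r/\sqrt n$. This proves (13).

*Intermediate margin: $-K_1<y<y_0$.* Taking $y_1=-K_1$ in (16) gives

$$\pi_3\le1-\epsilon+B\sqrt{(\log n)/n}.\tag{17}$$

If $\pi_3\le1-\epsilon-T/\sqrt n$, we are done. Otherwise $b>0$ and $V^a_{33}\le V^*+O(\sqrt{(\log n)/n})$. By (14) and (15), Proposition 3(ii) applies with $\eta=O(n^{-1/4})$. Hence

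$$\mathbf V^a=\mathbf V^j(\rho^*)+O(n^{-1/8}),\qquad\operatorname{Var}(N_j|N_3)=\sigma^2+O(n^{-1/8}).$$

In case (b), the limiting conditional variance is the same for both choices of $j$.

By (8) and (9), $A_j+\gamma_j\le B_1\sqrt n$ with conditional probability at least $1/2-r/\sqrt n$, for a constant $B_1$. Therefore (12) gives

$$\pi_a\le\pi_3-\tfrac12\Pr[N_j>y_0+B_1,\ N_3\le0]+r/\sqrt n.$$

Integrating the density over $[y_0+B_1,y_0+B_1+1]\times[-1,0]$ bounds this probability below by $c\exp\{-(y_0+B_2)^2/2\sigma^2\}$. The constant $B_2$ does not depend on $T_0$. With $T_0=B_2+1$, the lower bound is at least

$$c\,n^{-1/2}\,e^{\sqrt{\log n}/\sigma}.$$

For large $n$ this exceeds $2(B\sqrt{\log n}+T)/\sqrt n$, so (17) implies (13). The converse in Theorem 2 is proved. ∎

## IV. Achievability on the Sum-Rate Face

It remains to construct codes in cases (a) and (b). It suffices to treat $m_3=\mathcal M_n-T$ for a large bounded $T$. Then $m_j=nR_j+O(\sqrt n)$ for both users.

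### A. Coding on Two Pairs of Power Shells

Take the profile $\rho$ of Proposition 3(iii) with

$$\delta=\big(\sigma\sqrt{\log n}+T_0\big)/\sqrt n,$$

where $T_0$ is a large constant. Let its atoms be $p_1,p_2$, with weights $\alpha_1,\alpha_2$, where $p_1=P-O(\delta)$. Use two blocks of lengths $k_l=\lfloor n\alpha_l\rfloor$. In block $l$, the two users draw their codewords independently and uniformly from the shells of powers $p_l$ and $P-p_l$. Both power constraints hold.

Define $\imath_k$ as in Section III-C, on the coordinates in use, with zero means and the covariances of this ensemble. Under maximum likelihood decoding, the union bound shows that the ensemble error probability is at most

$$\mathbb E\min\{1,\ M_1g_1+M_2g_2+M_1M_2g_3\}.\tag{18}$$

Here $g_k$ is the conditional probability that redrawing the first codeword, the second codeword, or both gives a likelihood at least as large as the true one; see [6, Thm. 1].

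### B. Evaluation of the Outage Probability

In (6) we now have $A_1=A_2=0$ and $A_3=\langle X_1,X_2\rangle/(1+P)$. The inner product in each block is a multiple of one coordinate of a uniform point on a sphere. After normalization, it is within $O(1/n)$ of a normal variable in total variation [22].

Condition on the inputs and apply (5), using (11). Then replace the inner products by normal variables. For $j=1,2$, this approximates the probability of any quadrant under $(\imath_j,\imath_3)$, with error $O(n^{-1/2})$, by its probability under

$$\mathcal N\big(n(C_j(\rho),C(P)),\ n\mathbf V^j(\rho)\big).\tag{19}$$

Rounding the block lengths affects only this error term.

### C. Evaluation of the Confusion Probability

We need a uniform version of the density-ratio bounds of [1], [2]. Let $\tilde X\sim\mathcal N(0,pI_k)$ with $k\ge3$, and let $f$ denote densities of $|\tilde X|^2$. By Bayes' rule, the ratio of the output densities for shell and Gaussian inputs is $f(kp\,|\,y)/f(kp)$.

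The denominator is at least $c/(p\sqrt k)$. Given $y$, the variable $|\tilde X|^2$ is $p/(1+p)$ times the sum of a $\chi^2_{k-1}$ variable and an independent variable. So the numerator is at most $B(1+p)/(p\sqrt k)$, and the ratio is at most $B(1+p)$.

For two users, split the noise into two halves and apply this bound to each user. The three output densities of our ensemble are thus at most $BQ_k$. Markov's inequality gives $g_j\le Be^{-\imath_j}$ for $j=1,2$.

For $g_3$ we use an anti-concentration refinement of the kind in [4], [6]. Let $\bar X$ be the sum of the two redrawn codewords, and let $\bar\imath$ be its log-likelihood ratio against $Q_3$. Changing measure to the posterior given $Y=y$,

$$g_3\le B\,\mathbb E_{\rm post}\big[e^{-\bar\imath}\,1\{\bar\imath\ge\imath_3\}\big].$$

In block 1, the vector $\bar X$ is rotation invariant. Its norm there is of order $\sqrt n$, since $p_1=P-O(\delta)$. Except with probability $O(1/n)$, so is the norm of $y$ in that block.

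Condition on block 2 and on the norm of $\bar X$ in block 1. Then $\bar\imath=\lambda u+\text{constant}$, with $cn\le\lambda\le Bn$, and the cosine $u$ has posterior density proportional to $(1-u^2)^{(k_1-3)/2}e^{\lambda u}$. The mode is bounded away from $\pm1$, and near it the second derivative of the log-density is at least $-Bn$. Hence the density of $u$ is at most $B\sqrt n$, and that of $\bar\imath$ is at most $B/\sqrt n$. It follows that

$$g_3\le Be^{-\imath_3}/\sqrt n.$$

### D. Completion

Put $m'=m_3-\frac12\log n$. Then (18) is at most

$$\Pr[\imath_3\le m']+\sum_{j=1}^2\Pr[\imath_3>m',\ \imath_j\le m_j+\log n]+B\,\mathbb E\big[e^{m'-\imath_3}1\{\imath_3>m'\}\big]+\frac Bn.$$

By (19), $\imath_3$ lies in any unit interval with probability $O(n^{-1/2})$. So the expectation is $O(n^{-1/2})$.

Let $(N_j,N_3)\sim\mathcal N(0,\mathbf V^j(\rho))$. Up to $O(n^{-1/2})$, the $j$th summand is at most

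$$\Pr\big[N_j\ge\sigma\sqrt{\log n}+T_0-B,\ N_3\le t_3\big].$$

The regression coefficient of $N_j$ on $N_3$ is nonnegative and bounded. The conditional variance is $\sigma^2+O(\delta)$, except for $j=2$ in case (a), where the rate margin is a positive constant and the summand is $O(n^{-1/2})$ directly. So for $T_0$ large, both summands are $O(n^{-1/2})$.

Finally, Proposition 3(iii) gives

$$\tau\sqrt{V_{33}(\rho)}=\tau\sqrt{V^*}+\big(\kappa\sqrt{\log n}+O(1)\big)/\sqrt n.$$

The total error probability is therefore at most $\epsilon-(cT-B)/\sqrt n$, which is below $\epsilon$ for large $T$. This completes the proof of Theorem 2. ∎

## V. Conclusion

The optimal code sizes for the two-user Gaussian MAC are now determined up to constant factors near each boundary point of the capacity region. One power shell per user suffices at the corners, and two suffice between them. For $\epsilon<1/2$, the best sum rate falls short of that of a single transmitter with the pooled power by an explicit multiple of $\sqrt{\log n}$ bits.

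We have not evaluated the constants, and they are not claimed to be uniform in $\epsilon$ or in the boundary point. Numerical bounds at a given blocklength, and the corresponding expansion for more than two users, remain to be found.

## Appendix A: Proof of Proposition 1

We fit a maximum likelihood mixture to the codebook and use its optimality conditions, as in [16]. Let $\theta=\frac1{32}(1+2s)^{-3}$. For $a=(\mu,H)$ with $H\succ0$, define

$$\ell_a(x)=\exp\Big\{-\tfrac12(x-\mu)^T(s^{-1}I+\theta H)(x-\mu)+\tfrac\theta2(\log\det H-\operatorname{tr}H)\Big\}.$$

On the finite codebook, $\ell_a$ tends to zero as $a$ leaves compact sets. Hence some finite mixture $q=\sum_aw_a\ell_a$ maximizes $\mathbb E\log q(X)$. Differentiating toward any $\ell_{a'}$ gives

$$\mathbb E[\ell_{a'}(X)/q(X)]\le1,\tag{20}$$

with equality when $w_{a'}>0$.

Given $W$, choose the label $a$ with probability $w_a\ell_a(X)/q(X)$. Its marginal law is $w$, and $\gamma=\log(\ell_a(X)/q(X))$. By (20),

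$$\mathbb E[\ell_{a'}(X)/\ell_a(X)\,|\,a]\le1\qquad\text{for all }a'.\tag{21}$$

*Part (i).* Varying $\mu$ in (21) gives

$$\mathbb E\big[e^{\langle\lambda,X-\mu\rangle}\big|a\big]\le\exp\{\tfrac12\lambda^T(s^{-1}I+\theta H)^{-1}\lambda\}\le e^{s|\lambda|^2/2}.$$

Thus the parameter $\mu$ is the conditional mean, $\Sigma\preceq sI$, and $|\xi|^2\le4nP$. Replacing $H$ by $H+E$ gives

$$\mathbb E\big[e^{-\frac\theta2\xi^TE\xi}\big|a\big]\le\exp\{-\tfrac\theta2(\log\det(I+H^{-1}E)-\operatorname{tr}E)\}.$$

Equality holds at $E=0$, so the first-order condition is $H^{-1}=I+\Sigma$. For $\|E\|_{\rm op}\le1/(2(1+s))$, the inequality $\log(1+x)\ge x-x^2$ then yields

$$\mathbb E\big[e^{-\frac\theta2(\xi^TE\xi-\operatorname{tr}E\Sigma)}\big|a\big]\le e^{\frac\theta2(1+s)^2\|E\|^2}.$$

This proves (i), with $L=4(1+s)^2/\theta$.

*Part (ii).* Let $a_0=(0,H_0)$ with $H_0=(I+\Sigma_0)^{-1}$. Put $\gamma'=\log(\ell_a/\ell_{a_0})$ and $\gamma''=\log(\ell_{a_0}/q)$. Then $\mathbb Ee^{\gamma''}\le1$ by (20). The random part of $\gamma'$ given $a$ is

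$$\langle\xi,(s^{-1}I+\theta H_0)\mu\rangle+\tfrac\theta2\xi^T(H_0-H)\xi.$$

Its variance is at most $Bd$, by (i). Moreover,

$$\mathbb E[\gamma'|a]\le\frac{|\mu|^2}s+\frac\theta2\Big(\operatorname{tr}H_0H^{-1}-n-\log\det H_0H^{-1}\Big).$$

The eigenvalues of $H_0H^{-1}$ are at least $1/(1+s)$, and $x-1-\log x\le(x-1)^2/x$. So the expression in parentheses is at most $(1+s)\|\Sigma-\Sigma_0\|^2$. Our choices of $s$ and $\theta$ give $\mathbb E[\gamma'|a]\le d/16$. ∎

## Appendix B: Proof of Proposition 2

We add to $\xi_1$ a conditionally log-concave vector so that the sum is exactly Gaussian, and then divide out the characteristic function of the added vector.

*Step 1: Convex comparison.* There is a constant $\beta=B\sqrt L$ such that, for $G\sim\mathcal N(0,\beta^2I)$,

$$\mathbb Ef(\xi_1)\le\mathbb Ef(G/2)\tag{22}$$

for every function $f=\max_k(\langle h_k,\cdot\rangle+c_k)$ with finitely many terms. This is due to van Handel [17]; we recall the argument.

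Talagrand's comparison theorem [19] says that a vector satisfying the first bound in (3) has $\mathbb E\max_{h\in\mathcal T}\langle h,\xi\rangle\le B\sqrt L\,\mathbb E\max_{h\in\mathcal T}\langle h,Z\rangle$, for every finite set $\mathcal T$ in any dimension. Let $k^*$ be the maximizing index in $f(\xi_1)$. Apply the theorem to $N$ independent copies of $\xi_1$. Take for $\mathcal T$ the vectors $(h_{k_1},\dots,h_{k_N})$ whose index sequences have empirical law within $\eta$ of the law of $k^*$.

After division by $N$, the left side is at least $\mathbb E\langle h_{k^*},\xi_1\rangle-o(1)$. The right side is at most $\mathbb Ef(G/2)-\mathbb Ec_{k^*}+O(\eta)$. Letting $N\to\infty$ and then $\eta\to0$ proves (22).

*Step 2: The coupling.* We use a maximum-entropy martingale coupling, an idea that appears in [18]. Let $\xi_1$ take the value $x$ with probability $p_x>0$. Over families of affine functions $(l_x)$, minimize

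$$\Psi(l)=\mathbb E\log\sum_xe^{l_x(G)}-\sum_xp_xl_x(x).$$

Adding one affine function to all the $l_x$ does not change $\Psi$, so normalize by $\sum_xp_xl_x=0$. With $f=\max_xl_x$, (22) and convexity give

$$\Psi(l)\ge\Psi_\infty(l):=\mathbb Ef(G)-\sum_xp_xl_x(x)\ge\tfrac12\big(\mathbb Ef(G)-f(0)\big)\ge0.$$

If $\Psi_\infty(l)=0$, then $f$ is affine, so all slopes are equal and hence zero. Then $\Psi_\infty(l)=\max_xl_x$, which forces $l=0$. Since $\Psi_\infty$ is continuous and positively homogeneous, $\Psi$ is coercive and has a minimizer.

At the minimizer, the functions $w_x=e^{l_x}/\sum_{x'}e^{l_{x'}}$ satisfy $\mathbb Ew_x(G)=p_x$ and $\mathbb E[Gw_x(G)]=p_xx$. Choosing $\xi_1=x$ with probability $w_x(G)$ therefore defines a coupling. Given $\xi_1=x$, the vector $Y=G-x$ is centered.

Each $w_x$ is log-concave. By the Bakry–Émery criterion [21], the conditional law of $Y$ satisfies

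$$\operatorname{Var}\varphi(Y)\le\beta^2\,\mathbb E|\nabla\varphi(Y)|^2,\qquad\mathbb Ee^{\langle\lambda,Y\rangle}\le e^{\beta^2|\lambda|^2/2}.\tag{23}$$

Let $\Sigma_x\preceq\beta^2I$ be its covariance, and let $\kappa_m$ be its cumulant tensors. Take $(G,\xi_1)$ independent of $\xi_2$.

*Step 3: Cumulants.* Fix $x$, and define symmetric tensor polynomials $\mathcal A_m$ by

$$\frac{e^{\langle\lambda,y\rangle}}{\mathbb Ee^{\langle\lambda,Y\rangle}}=\sum_m\frac{\mathcal A_m(y)[\lambda^{\otimes m}]}{m!}.$$

For $m\ge1$ they have mean zero. For a symmetric tensor $E$ with slices $E_i$, we have $\partial_i\mathcal A_m[E]=m\,\mathcal A_{m-1}[E_i]$. Iterating the Poincaré inequality in (23) gives

$$\big\|\mathcal A_m(Y)[E]\big\|_{L^2}\le m!\,\beta^m\|E\|.$$

Differentiating the cumulant generating function gives $\kappa_{m+1}[h\otimes E]=\mathbb E\big[\langle h,Y\rangle\,\mathcal A_m(Y)[E]\big]$. Therefore

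$$|\kappa_{m+1}[h\otimes E]|\le m!\,\beta^{m+1}|h|\,\|E\|,\qquad\|\kappa_{m+1}\|\le m!\,\beta^{m+1}\sqrt n.\tag{24}$$

*Step 4: A multiplicative approximation.* Put $\omega=\xi_2/\sqrt n$, so that $|\omega|^2\le L$. Define the entire function

$$\phi_x(z)=\mathbb E\big[e^{z\langle Y,\omega\rangle}\,\big|\,x,\omega\big]\,e^{-z^2\omega^T\Sigma_x\omega/2}=1+\sum_{m\ge3}z^m\,h_m[\omega^{\otimes m}].$$

The tensor $h_m$ is a sum over compositions of $m$ into parts of size at least 3. Each term is a tensor product of the corresponding $\kappa_l/l!$, with coefficient at most one. By (24),

$$\|h_m\|\le(2\beta)^m\,n^{\lfloor m/3\rfloor/2}.$$

Let $\omega'$ be an independent copy of $\omega$. The second-moment matrix of $\omega^{\otimes m}$ has Hilbert–Schmidt norm $(\mathbb E\langle\omega,\omega'\rangle^{2m})^{1/2}$. By (3), this is at most $(Bm/n)^{m/2}$. Hence

$$\big\|h_m[\omega^{\otimes m}]\big\|_{L^2(\omega)}\le B^m\,m^{m/4}\,n^{\lfloor m/3\rfloor/2-m/4}.\tag{25}$$

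The power of $n$ here is at most $n^{-1/2}$ for $m=4,5$, and at most $n^{-m/12}$ for $m\ge6$.

For $m=3$ we use the quadratic condition in (3). Together with (24), it gives

$$\mathbb E\big|\kappa_3[\,\cdot\,,\xi_2,\xi_2]\big|^2\le\big|\kappa_3[\,\cdot\,,\Sigma_2]\big|^2+2L\|\kappa_3\|^2\le Bn.$$

Since $|\xi_2|^2\le Ln$, it follows that $\|h_3[\omega^{\otimes3}]\|_{L^2(\omega)}\le B/\sqrt n$.

Let $|t|\le\log n$. Use these bounds for $m\le\log^3n$; for $m\ge6$ the terms are bounded by $Bt^6n^{-1/2}m^{3/2}2^{-m}$. For larger $m$, use $|\phi_x(z)|\le e^{B|z|^2}$, which follows from (23), and Cauchy's estimate on $|z|=2\log n$. That tail is at most $Bt^2/n$. Uniformly in $x$, we obtain

$$\|\phi_x(it)-1\|_{L^2(\omega)}\le B(t^2+t^6)/\sqrt n.\tag{26}$$

*Step 5: Completion.* Since $G=\xi_1+Y$ is Gaussian, for every $\omega$,

$$e^{-vt^2/2}=\mathbb E\big[e^{itS}\,\phi_{\xi_1}(it)\,e^{t^2\Delta/2}\,\big|\,\omega\big],\qquad\Delta=\omega^T(\beta^2I-\Sigma_{\xi_1})\,\omega-v.\tag{27}$$

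Write $J=\beta^2I-\Sigma_{\xi_1}$. Then

$$n\Delta=\big(\xi_2^TJ\xi_2-\operatorname{tr}J\Sigma_2\big)+\big(\xi_1^T\Sigma_2\xi_1-\operatorname{tr}\Sigma_1\Sigma_2\big)-\mathbb E\big[G^T\Sigma_2G-\beta^2\operatorname{tr}\Sigma_2\,\big|\,\xi_1\big].$$

Each of the three terms is centered and has moment generating function at most $e^{Bn\lambda^2}$ for $|\lambda|\le c$. For the first two this follows from (3). For the third it follows from Jensen's inequality and the Gaussian formula.

By Hölder's inequality, $1\le\mathbb Ee^{\lambda\Delta}\le e^{B\lambda^2/n}$ for $|\lambda|\le cn$. Hence $\|e^{t^2\Delta/2}-1\|_{L^2}\le Bt^2/\sqrt n$. Combining this with (26) and (27), by Cauchy–Schwarz, gives

$$\mathbb E\Big|\mathbb E[e^{itS}|\xi_2]-e^{-vt^2/2}\Big|\le\mathbb E\big|\phi_{\xi_1}(it)e^{t^2\Delta/2}-1\big|\le\frac{B(t^2+t^6)}{\sqrt n}.$$

For (4), Fourier inversion bounds the distance between the distribution functions by the integral of the difference of characteristic functions against $e^{-\eta^2t^2/2}\,dt/|t|$. The range $|t|\le\log n$ contributes $O(n^{-1/2})$ in mean, and the rest contributes $o(1/n)$. ∎

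## Appendix C: Proof of Proposition 3

*Case (a).* The representation

$$g(p)=\int_0^1\frac{du}{2(1+(1-u)p+uP)}$$

shows that $g'\le-c$ and $g''\ge c$ on $[0,P]$. Thus $R(p):=C(P)-P_2g(p)$ is increasing and concave, with $R(0)=R_T$, $R(P_1)=C(P_1)$ and $R(p_0)=R_1$.

Let $\tilde\rho(dp)=(P-p)\rho(dp)/P_2$, which is a probability measure, and let $\bar p$ be its mean. Then $\mathbb E[pq]=P_2\bar p$, and

$$C_1(\rho)=C(P)-P_2\,\mathbb E_{\tilde\rho}\,g\le R(\bar p)-c\operatorname{Var}_{\tilde\rho}(p)\le R_1+R'(p_0)(\bar p-p_0)-c\operatorname{Var}_{\tilde\rho}(p).$$

This proves (i). Under the hypotheses of (ii), it also gives $\bar p=p_0+O(\eta)$ and $\operatorname{Var}_{\tilde\rho}(p)=O(\eta)$. For smooth $f$,

$$\mathbb E_\rho f=f(P)-P_2\,\mathbb E_{\tilde\rho}\frac{f(P)-f(p)}{P-p},$$

and the integrand on the right is Lipschitz. This proves (ii).

For (iii), replace $p_0$ in $\rho^*$ by $R^{-1}(R_1+\delta)$. User 2 retains a positive constant margin, because $p_0>0$ implies $C_1(\rho^*)+C_2(\rho^*)>C(P)$.

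*Case (b).* Here

$$2\delta(\rho)=\tfrac12\,\mathbb E\log\Big(1+\frac{pq}{1+P}\Big)\le\frac{\mathbb E[pq]}{2(1+P)},$$

which proves (i). A smooth function on $[0,P]$ differs from its linear interpolant at the endpoints by $O(pq)$. This proves (ii).

For (iii), put $\alpha_i=P_i/P$ and $e=2(1+P)\delta/P$. Give mass $\alpha_1$ to $P-e/\alpha_1$ and mass $\alpha_2$ to $e/\alpha_2$. The mean is $P_1$. Taylor expansion gives $C_j(\rho)=R_j+\delta+O(\delta^2)$ for both users, and $\mathbb E[pq]=2Pe+O(\delta^2)$, as required. ∎
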